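\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf The optimal range for at most three solutions\\ of a forced cubic elliptic equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
We prove that the Neumann problem $-\Delta u=\lambda u-u^3+h$ on a bounded Lipschitz domain has at most three solutions, for every bounded $h$, when $\lambda\leq\lambda_2/6$. Here $\lambda_2$ is the first positive Neumann eigenvalue. The constant $1/6$ is optimal in every dimension $N\geq 2$; it replaces the constant $1/12$ obtained by Ruf in 1990. In the whole range we determine the global bifurcation curves, the exact number of solutions and their Morse indices. We also obtain an explicit range for the Dirichlet problem.

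\section{Introduction}

The forced cubic equation
\begin{equation}\label{eq}
-\Delta u=\lambda u-u^3+h+c\phi
\end{equation}
is the basic example of an elliptic problem with cusp singularities. We consider it in a bounded connected Lipschitz domain $\Omega\subset\R^N$, $N\geq1$, with homogeneous Neumann or Dirichlet conditions. The first two eigenvalues of $-\Delta$ under the chosen condition are $0\leq\lambda_1<\lambda_2$, and $\phi>0$ is a first eigenfunction. The forcing $h\in L^\infty(\Omega)$ is arbitrary and $c$ is a real parameter.

For $\lambda\leq\lambda_1$ the solution is unique. For $\lambda$ slightly larger there can be three solutions, and one asks how far $\lambda$ can be increased before some forcing produces more. The Dirichlet problem was studied by Berger, Church and Timourian \cite{BCT} and by Church, Dancer and Timourian \cite{CDT}, who obtained the global structure for $\lambda$ close to $\lambda_1$. The work closest to ours is that of Ruf on the Neumann problem. He showed in \cite{R1} that the only singularities are folds and cusps when $0<\lambda<\lambda_2/7$, and that there are at most three solutions when $0<\lambda<\lambda_2/12$. In \cite{R2} he showed that on an interval five solutions do occur for some $\lambda<\lambda_2$. This left open the optimal constant in both the local and the global statement. (These earlier results are quoted from memory, and none of them is used below.)

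We show that both constants are equal to $1/6$. Define
$$
\Lambda=\frac{\lambda_2}{6}+\frac{5\lambda_1}{8},
$$
so that $\Lambda=\lambda_2/6$ in the Neumann case. Up to $\Lambda$ we prove

\begin{Thm}\label{main}
Suppose $\lambda\leq\Lambda$ and $h\in L^\infty(\Omega)$. The solutions $(c,u)$ of {\rm(\ref{eq})} form a connected smooth curve $\M$, and one of the following holds.
\begin{enumerate}
\item[{\bf(I)}] There is exactly one solution for each $c$. All the solutions are stable, except at most one, which is degenerate with Morse index zero.
\item[{\bf(II)}] There are $c_-<c_+$ such that
$$\M=\M^-\cup\{p_+\}\cup\M^0\cup\{p_-\}\cup\M^+,$$
the pieces being joined in this order, where
\begin{itemize}
\item $\M^-$ is a graph over $]-\infty,c_+[$ of stable solutions;
\item $\M^0$ is a graph over $]c_-,c_+[$ of nondegenerate solutions with Morse index one;
\item $\M^+$ is a graph over $]c_-,+\infty[$ of stable solutions;
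\item $p_\pm$ are quadratic turning points at $c=c_\pm$, degenerate with Morse index zero.
\end{itemize}
Thus there are exactly three solutions for $c_-<c<c_+$, exactly two for $c=c_\pm$, and exactly one otherwise.
\end{enumerate}
In particular, {\rm(\ref{eq})} never has more than three solutions.
\end{Thm}

Beyond $\Lambda$ we prove

\begin{Thm}\label{sharp}
Consider Neumann conditions and $c=0$.
\begin{enumerate}
\item[{\bf(a)}] Let $N\geq2$ and $1/6<r<1$. There are a bounded connected Lipschitz domain $\Omega\subset\R^N$ and $h\in C_c^\infty(\Omega)$ such that {\rm(\ref{eq})} has at least five solutions for $\lambda=r\lambda_2$.
\item[{\bf(b)}] If $\Omega$ is an interval of length one and $2<\lambda<\pi^2$, there is $h\in C_c^\infty(\Omega)$ such that {\rm(\ref{eq})} has at least five solutions.
\end{enumerate}
\end{Thm}

\begin{Rmk}
The theorems give the best Neumann constant valid for all domains. They do not give the threshold of an individual domain: for the unit interval they place it between $\pi^2/6$ and $2$. For the Dirichlet problem we have $\Lambda>\lambda_1$ when $\lambda_2>9\lambda_1/4$. For example, $\Lambda=31\lambda_1/24$ on an interval and $\Lambda=25\lambda_1/24$ on a square. We do not claim that the Dirichlet range is optimal.
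\end{Rmk}

We use the global Lyapunov--Schmidt reduction of Berger and Podolak \cite{BP}, which writes $c$ as a function $\Gamma$ of $s=\int u\phi$. As in \cite{R1}, the local analysis concerns the sign of $\Gamma'''$. We bound it below by a sum of squares at every degenerate solution. This local information does not prevent $\Gamma$ from decreasing on two distant intervals, and our main task is to exclude this without losing in the constant. To do so we let $h$ vary and look at the least $\lambda$ for which two such intervals exist. The maximum principle shows that this value cannot be attained. To control what happens at infinity, we run the argument on finite Markov chains which approximate the Laplacian.

In Section~\ref{curve} we construct the curve of solutions, and in Section~\ref{deg} we study its degenerate points. In Section~\ref{arcs} we perturb bounded arcs of stable solutions. In Section~\ref{finite} we exclude such arcs for finite models. Theorems~\ref{main} and~\ref{sharp} are proved in Sections~\ref{global} and~\ref{five}.

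A word on terminology. We write $\h$ for $H^1(\Omega)$ or $H^1_0(\Omega)$, according to the boundary condition, and solutions are weak solutions in $\h\cap L^4(\Omega)$. The Morse index of a solution is the number of negative eigenvalues of the linearization. The solution is stable if all these eigenvalues are positive, and degenerate if zero is one of them.

\section{The curve of solutions and the Morse index}\label{curve}

We treat two settings together. In the \emph{continuous setting}, $X=\Omega$, $A=-\Delta$, $\alpha=\lambda_1$ and $\beta=\lambda_2$. The brackets denote the $L^2$ inner product, and $\ip{Av}{w}$ stands for $\int\nabla v\cdot\nabla w$. We use the Banach space
$$\D=\{u\in\h\cap L^\infty(\Omega):Au\in L^\infty(\Omega)\},$$
where $Au$ is understood weakly, with the boundary condition. Its elements are continuous in $\Omega$, and $\phi\in\D$.

A \emph{finite model} with constants $0\leq\alpha<\beta$ consists of a nonempty finite set $X$ with positive weights, a function $\phi>0$ on $X$, and a self-adjoint operator $A$ on $L^2(X)$ such that
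\begin{enumerate}
\item[{\bf(i)}] the off-diagonal entries of $A$ are strictly negative, and $A1\geq0$;
\item[{\bf(ii)}] $\ip{Av}{v}\geq\alpha\|v\|^2$ for all $v$;
\item[{\bf(iii)}] $\ip{Av}{v}\geq\beta\|v\|^2$ for all $v\perp\phi$.
\end{enumerate}
In this case $\h=\D=\R^X$ and integrals are weighted sums. If $\emptyset\neq S\subset X$, the principal submatrix $A_S$ and the function $\phi|_S$ form a finite model with the same constants. To verify {\bf(ii)} and {\bf(iii)}, extend functions on $S$ by zero.

Properties {\bf(ii)} and {\bf(iii)} also hold in the continuous setting. In both settings we put $\Lambda=\beta/6+5\alpha/8$, and note that
\begin{equation}\label{half}
\Lambda<\frac{\alpha+\beta}{2}<\beta.
\end{equation}
Writing $v=v^+-v^-$, we have, for bounded $v\in\h$,
\begin{equation}\label{markov}
\ip{Av^+}{v^-}\leq0,\qquad
\ip{Av}{v^3}\geq\frac34\ip{Av^2}{v^2}\geq\frac34\alpha\int v^4 .
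\end{equation}
The second assertion is a case of the Stroock--Varopoulos inequality. In the continuous setting both follow from the chain rule. In a finite model, {\bf(i)} gives
$$
\ip{Av}{w}=\sum_{\{x,y\}}k_{xy}\,(v(x)-v(y))(w(x)-w(y))+\int (A1)vw
$$
with $k_{xy}>0$, and we use $(a-b)(a^3-b^3)\geq\frac34(a^2-b^2)^2$.

We study the equation
\begin{equation}\label{abs}
Au-\lambda u+u^3=h+c\phi .
\end{equation}
Its linearization at $u$ is $L=A-\lambda+3u^2$.

\begin{Lem}[The curve of solutions]\label{red}
Let $\lambda<\beta$ and $h\in L^\infty$. For each $s\in\R$, equation {\rm(\ref{abs})} has exactly one solution $(c,u)=(\Gamma(s),u(s))$ with $\ip{u}{\phi}=s$. It belongs to $\R\times\D$ and depends smoothly on $(s,\lambda,h)$. The map
\begin{equation}\label{iso}
(v,\gamma)\mapsto(Lv-\gamma\phi,\ip{v}{\phi})
\end{equation}
is an isomorphism from $\D\times\R$ onto $L^\infty\times\R$. Moreover, $\Gamma(s)\to\pm\infty$ as $s\to\pm\infty$.
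\end{Lem}
\begin{proof}
The functional
$$\frac12\ip{Au}{u}+\int\Bigl(\frac14u^4-\frac\lambda2u^2-hu\Bigr)$$
is coercive on $\{u\in\h\cap L^4:\ip{u}{\phi}=s\}$, and it is strictly convex there by {\bf(iii)}. Hence it has exactly one critical point on this set, and $c$ is the Lagrange multiplier. In the continuous setting, testing with $(u-K)^+$ and $(u+K)^-$ for large $K$ shows that $u$ is bounded.

The form of $L$ is coercive on $\h\cap\phi^\perp$. So (\ref{iso}) is an isomorphism, by the Lax--Milgram lemma and the standard $L^\infty$ estimate for linear equations with bounded coefficients on Lipschitz domains. Smoothness follows from the Implicit Function Theorem. Finally, testing (\ref{abs}) with $u$ gives
$$s\Gamma(s)\geq\frac12\int u^4-C\geq C^{-1}s^4-C.\qedhere$$
\end{proof}

Throughout the paper we write
$$\psi=u'(s),\qquad e=u''(s).$$
Then $\ip{\psi}{\phi}=1$, while $e$ and $u'''(s)$ are orthogonal to $\phi$. Differentiating (\ref{abs}) gives
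\begin{equation}\label{der}
L\psi=\Gamma'\phi,\qquad Le+6u\psi^2=\Gamma''\phi,\qquad Lu'''+18u\psi e+6\psi^3=\Gamma'''\phi .
\end{equation}
By the first equation, $\ip{Lv}{\psi}=0$ whenever $v\perp\phi$. Testing with $\psi$, we therefore obtain
\begin{equation}\label{gam}
\Gamma'=\ip{L\psi}{\psi},\qquad \Gamma'''=6\int\psi^4+18\int u\psi^2e .
\end{equation}

Now replace $h$ by $h+\eps k$, with $k\in L^\infty$. Let a dot denote the derivative at $\eps=0$, with $s$ fixed. Then $L\dot u=k+\dot\Gamma\phi$ and $\dot u\perp\phi$. Testing with $\psi$, and then differentiating in $s$, gives
\begin{equation}\label{var}
\dot\Gamma=-\ip{k}{\psi},\qquad \dot\Gamma'=-\ip{k}{e}.
\end{equation}

\begin{Lem}[Morse indices]\label{morse}
Let $\lambda<\beta$.
\begin{itemize}
\item If $\Gamma'(s)>0$, then $u(s)$ is stable.
\item If $\Gamma'(s)=0$, then $L\geq0$ and its kernel is $\R\psi$.
\item If $\Gamma'(s)<0$, then $u(s)$ is nondegenerate with Morse index one.
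\end{itemize}
In the first two cases $\psi>0$ in $X$.
\end{Lem}
\begin{proof}
The splitting $\h=\R\psi\oplus(\h\cap\phi^\perp)$ is orthogonal for the form of $L$, and the form is coercive on the second summand. The three assertions follow from (\ref{gam}).

Suppose $\Gamma'(s)\geq0$. By (\ref{markov}),
$$\ip{L\psi^-}{\psi^-}\leq-\ip{L\psi}{\psi^-}=-\Gamma'\ip{\phi}{\psi^-}\leq0 .$$
So $\psi^-\in\R\psi$. As $\ip{\psi}{\phi}=1$, this forces $\psi^-=0$. Strict positivity follows from $L\psi\geq0$, by the strong maximum principle or by {\bf(i)}.
\end{proof}

\section{Degenerate solutions}\label{deg}

In this section and the next we assume
\begin{enumerate}
\item[{\bf(H)}] $\lambda<\Lambda$ in a finite model, or $\lambda\leq\Lambda$ in the continuous setting.
\end{enumerate}

\begin{Lem}[The third derivative at a degenerate solution]\label{third}
Suppose {\bf(H)} holds. If $\Gamma'(s)=0$, then $\Gamma'''(s)>0$. In particular, the zeros of $\Gamma'$ are isolated.
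\end{Lem}
\begin{proof}
Put $m=\lambda-\frac34\alpha$, so that
$$\beta-\lambda=5m+6(\Lambda-\lambda).$$
We test $L\psi=0$ with $\psi^3$ and use (\ref{markov}) to get
\begin{equation}\label{one}
\int(3u^2-m)\psi^4\leq0 .
\end{equation}
If $m\leq0$, then $u=0$ and the conclusion follows from (\ref{gam}). So assume $m>0$. We test the second equation in (\ref{der}) with $e$. Since $e\perp\phi$, property {\bf(iii)} gives
\begin{equation}\label{two}
\int\bigl[(\beta-\lambda+3u^2)e^2+6u\psi^2e\bigr]\leq0 .
\end{equation}
By (\ref{gam}), $\frac13\Gamma'''=\int(2\psi^4+6u\psi^2e)$. To this we add the left side of (\ref{two}) and $5/(3m)$ times the left side of (\ref{one}). The result is
\begin{align*}
\frac13\Gamma'''
&\geq\int\Bigl[(5m+3u^2)e^2+12u\psi^2e+\Bigl(\frac13+\frac{5u^2}{m}\Bigr)\psi^4\Bigr]+6(\Lambda-\lambda)\int e^2\\
&=\frac5m\int(me+u\psi^2)^2+\frac13\int(3ue+\psi^2)^2+6(\Lambda-\lambda)\int e^2 .
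\end{align*}

Suppose the last line vanishes. Then $3ue=-\psi^2$, so $e\neq0$ and $\lambda=\Lambda$. By {\bf(H)} we are in the continuous setting. Using also $me=-u\psi^2$, we find $3me^2=\psi^4>0$ in $\Omega$. The continuous function $e$ thus has one sign, which contradicts $e\perp\phi$.
\end{proof}

\section{Bounded arcs of stable solutions}\label{arcs}

We call an interval $[s_1,s_2]$, with $s_1<s_2$, a \emph{bridge} if
$$\Gamma'(s_1)=\Gamma'(s_2)=0\qquad\text{and}\qquad\Gamma'>0\ \text{in}\ ]s_1,s_2[.$$
Our aim is to show that there are none. A bridge certainly exists if
\begin{equation}\label{pattern}
\Gamma'(r_1)<0,\quad\Gamma'(r_2)>0,\quad\Gamma'(r_3)<0\qquad\text{for some }r_1<r_2<r_3,
\end{equation}
and this condition survives small changes of $(\lambda,h)$. The next lemma gives a converse, with no change in $\lambda$.

\begin{Lem}[Perturbation of a bridge]\label{open}
Suppose {\bf(H)} holds. If there is a bridge for $(\lambda,h)$, then {\rm(\ref{pattern})} holds for $(\lambda,\tilde h)$, for some $\tilde h\in L^\infty$.
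\end{Lem}
\begin{proof}
A subscript $i\in\{1,2\}$ indicates evaluation at $s_i$. Call $s_i$ \emph{flat} if $\Gamma''(s_i)=0$. If $s_i$ is not flat, then $\Gamma'$ is negative at a nearby point outside the bridge. This inequality, and the positivity of $\Gamma'$ at the midpoint, persist under small changes of $h$. By (\ref{var}), it suffices to find $k\in L^\infty$ such that
\begin{equation}\label{k}
\ip{k}{e_i}>0\qquad\text{for every flat endpoint }s_i.
\end{equation}
We then take $\tilde h=h+\eps k$, with $\eps>0$ small.

At a flat endpoint,
\begin{equation}\label{flat}
L_ie_i=-6u_i\psi_i^2 .
\end{equation}
If $e_i=0$, then $u_i=0$, and so $A-\lambda=L_i\geq0$. At the other endpoint we then have $0=\ip{L\psi}{\psi}\geq3\int u^2\psi^2$, so $u=0$ there too. This contradicts $s_1\neq s_2$. Hence $e_i\neq0$, which settles the case of at most one flat endpoint.

Suppose both endpoints are flat. The function $k=e_1/\|e_1\|+e_2/\|e_2\|$ satisfies (\ref{k}) unless $e_2=-te_1$ for some $t>0$. Assume this is the case. Dividing the second equation in (\ref{flat}) by $-t$ and subtracting the first, we obtain the pointwise identity
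$$
(u_2-u_1)(u_2+u_1)\,e_1=2u_1\psi_1^2+\frac2t\,u_2\psi_2^2 .
$$
By Lemma~\ref{morse}, $u_2-u_1=\int_{s_1}^{s_2}\psi\,ds>0$. At a point where $e_1<0$ and $u_1>0$, the left side would be negative and the right side positive. Therefore $u_1\leq0$ on $\{e_1<0\}$. From (\ref{markov}) and (\ref{flat}),
$$
\ip{L_1e_1^-}{e_1^-}\leq-\ip{L_1e_1}{e_1^-}=6\int u_1\psi_1^2e_1^-\leq0 .
$$
By Lemma~\ref{morse}, $e_1^-$ is a multiple of the positive function $\psi_1$. So $e_1$ does not change sign. This is impossible, as $e_1\neq0$ and $e_1\perp\phi$.
\end{proof}

\section{Finite models and degenerate solutions at infinity}\label{finite}

\begin{Prop}[No bridges in finite models]\label{nofinite}
In a finite model there is no bridge for any $\lambda<\Lambda$ and any $h$.
\end{Prop}
\begin{proof}
Fix $\alpha$ and $\beta$. Suppose the assertion fails, and choose a model in which it fails with $X$ of least cardinality. Let $B$ be the set of $\lambda<\Lambda$ for which this model has a bridge for some $h$. By Lemma~\ref{open}, $B$ is open. It is bounded below by $\alpha$, since for $\lambda<\alpha$ every solution is stable. Thus
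$$\bar\lambda:=\inf B\notin B,\qquad\bar\lambda<\Lambda.$$

Take $\lambda^j\in B$ with $\lambda^j\to\bar\lambda$, and corresponding functions $\Gamma_j$ with bridges $[s_j,t_j]$. Let $u_j$ and $v_j$ be the degenerate solutions at $s_j$ and $t_j$. Passing to a subsequence, we may assume that $u_j(x)$ and $v_j(x)$ converge in $[-\infty,+\infty]$ for each $x\in X$. Let $S$ and $S'$ be the sets where the respective limits are finite.

\medskip
\emph{Step 1: $S\cap S'\neq\emptyset$.}
Let $f_j>0$ be the element of norm one in the kernel of the linearization at $u_j$. Then
$$\ip{Af_j}{f_j}+3\int u_j^2f_j^2=\lambda^j .$$
A subsequence converges to some $f\geq0$ of norm one, supported in $S$, with $\ip{Af}{f}\leq\bar\lambda$. In the same way $v_j$ gives a function $g$ supported in $S'$.

Suppose $S$ and $S'$ are disjoint. Choose $a,b>0$ with $a^2+b^2=1$ and $af-bg\perp\phi$. Both $af+bg$ and $af-bg$ have norm one. By {\bf(ii)}, {\bf(iii)} and the parallelogram law,
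$$
\alpha+\beta\leq2a^2\ip{Af}{f}+2b^2\ip{Ag}{g}\leq2\bar\lambda .
$$
This contradicts (\ref{half}).

\medskip
\emph{Step 2: the lengths $t_j-s_j$ are bounded.}
Let $w_j=v_j-u_j$ and $c_j=\Gamma_j(t_j)-\Gamma_j(s_j)$. Then $c_j>0$, and $w_j>0$ by Lemma~\ref{morse}. We have
\begin{equation}\label{diff}
(A-\lambda^j+V_j)w_j=c_j\phi,\qquad V_j=u_j^2+u_jv_j+v_j^2\geq\frac14w_j^2 .
\end{equation}
We evaluate this at a point $x\in S\cap S'$ and drop the negative off-diagonal terms:
$$c_j\phi(x)\leq\bigl(A_{xx}-\lambda^j+V_j(x)\bigr)w_j(x).$$
So $(c_j)$ is bounded. Testing (\ref{diff}) with $w_j$ now shows that $(w_j)$ is bounded. We may therefore assume
$$t_j-s_j=\ip{w_j}{\phi}\to T\in[0,+\infty[.$$

\medskip
\emph{Step 3: the curves converge to a curve of the model on $S$.}
Put
$$\gamma_j(\sigma)=\Gamma_j(s_j+\sigma)-\Gamma_j(s_j),$$
and write the solution at $s_j+\sigma$ as $u_j+z$. Let $b_j=u_j$ on $S$ and, for large $j$, let $\eps_j=1/u_j$ on $X\setminus S$. By Lemma~\ref{red}, $(z,\gamma_j(\sigma))$ is the only solution $(z,\gamma)$ of
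\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
Az-\lambda z+3b^2z+3bz^2+z^3-\gamma\phi=0&\text{on }S,\\[1mm]
3z+3\eps z^2+\eps^2(Az-\lambda z+z^3-\gamma\phi)=0&\text{on }X\setminus S,\\[1mm]
\ip{z}{\phi}=\sigma,
\end{array}\right.
\end{equation}
for the parameters $(\lambda,b,\eps)=(\lambda^j,b_j,\eps_j)$. The system is polynomial, and the parameters converge to some $(\bar\lambda,\bar b,0)$.

For the limiting parameters the second line says that $z=0$ outside $S$. The first then says that $(\gamma,\bar b+z)$ solves (\ref{abs}) in the model on $S$, with $\lambda=\bar\lambda$ and forcing $A_S\bar b-\bar\lambda\bar b+\bar b^3$. Let $\bar\Gamma$ be the function of Lemma~\ref{red} for this problem. Put $\bar\gamma(\sigma)=\bar\Gamma\bigl(\sigma+\int_S\bar b\phi\bigr)$.

At each solution of the limiting system, the derivative of (\ref{sys}) with respect to $(z,\gamma)$ is block triangular. Its diagonal blocks are three times the identity on $X\setminus S$ and the isomorphism (\ref{iso}) on $S$. The Implicit Function Theorem, and the uniqueness for each $j$, give
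$$\gamma_j\to\bar\gamma\qquad\text{in }C^3_{\rm loc}(\R).$$
In particular, $\bar\gamma'(0)=\bar\gamma'(T)=0$ and $\bar\gamma'\geq0$ in $[0,T]$.

\medskip
\emph{Step 4: conclusion.}
Suppose $T=0$. The maximum of $\gamma_j'$ over $[0,t_j-s_j]$ is attained at an interior point, where $\gamma_j'''\leq0$. In the limit $\bar\gamma'''(0)\leq0$. This contradicts Lemma~\ref{third} for the model on $S$.

Hence $T>0$. Since the zeros of $\bar\gamma'$ are isolated, the model on $S$ has a bridge at $\bar\lambda$. If $S\neq X$, this contradicts the minimality of $X$. If $S=X$, it contradicts $\bar\lambda\notin B$.
\end{proof}

\section{Global bifurcation up to $\Lambda$}\label{global}

We return to the continuous setting. We use the classical approximation of a Dirichlet form by means of its semigroup.

\begin{Prop}[No bridges for the Laplacian]\label{nobridge}
There is no bridge for any $\lambda\leq\Lambda$ and any $h\in L^\infty(\Omega)$.
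\end{Prop}
\begin{proof}
Suppose there is one. By Lemma~\ref{open}, and after decreasing $\lambda$ slightly, we may assume that (\ref{pattern}) holds and $\lambda<\Lambda$. Then there are $s_1<\dots<s_6$ such that
\begin{equation}\label{six}
\Gamma(s_1)>\Gamma(s_2),\qquad\Gamma(s_3)<\Gamma(s_4),\qquad\Gamma(s_5)>\Gamma(s_6).
\end{equation}
We will reproduce these inequalities in a finite model.

The heat semigroup $P_t=e^{-tA}$ is positivity improving and satisfies $P_t1\leq1$. Consider a finite partition of $\Omega$ into sets of positive measure, and let $\Pi$ be the orthogonal projection onto its step functions. The operator
$$t^{-1}\Pi(I-P_t)\Pi,$$
acting on step functions, and the function $\Pi\phi$ form a finite model with constants
$$\alpha_t=\frac{1-e^{-t\lambda_1}}{t},\qquad\beta_t=\frac{1-e^{-t\lambda_2}}{t}.$$
Indeed, {\bf(i)} follows from the two properties of $P_t$. Properties {\bf(ii)} and {\bf(iii)} follow from the spectral theorem, because a step function orthogonal to $\Pi\phi$ is orthogonal to $\phi$.

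Let $t_n\searrow0$. For $v\in\D$ we have $t_n^{-1}(I-P_{t_n})v\to Av$ in $L^2$. We may therefore choose partitions so fine that the corresponding projections $\Pi_n$ and operators $A_n$ satisfy
$$\Pi_nh\to h,\qquad\Pi_nv\to v,\qquad A_n\Pi_nv\to Av\qquad\text{in }L^2$$
for $v=\phi$ and for $v=u(s_1),\dots,u(s_6)$. For large $n$ we have $\lambda<\beta_{t_n}/6+5\alpha_{t_n}/8$. Let $\Gamma_n$ be the function of Lemma~\ref{red} for the $n$-th model, with forcing $\Pi_nh$.

Fix $s\in\{s_1,\dots,s_6\}$. Put $\phi_n=\Pi_n\phi$, $U_n=\Pi_nu(s)$ and $s^n=\ip{U_n}{\phi_n}$. The functions $\phi_n$ and $U_n$ are uniformly bounded, $s^n\to s$, and
$$\rho_n:=A_nU_n-\lambda U_n+U_n^3-\Pi_nh-\Gamma(s)\phi_n\to0\qquad\text{in }L^2 .$$
Write the solution of the $n$-th model at $s^n$ as $U_n+d_n$. Then $d_n\perp\phi_n$ and
\begin{equation}\label{err}
A_nd_n-\lambda d_n+(U_n+d_n)^3-U_n^3+\rho_n=\bigl(\Gamma_n(s^n)-\Gamma(s)\bigr)\phi_n .
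\end{equation}
Testing with $d_n$ gives
$$(\beta_{t_n}-\lambda)\|d_n\|^2+\frac14\int d_n^4\leq\|\rho_n\|\,\|d_n\|,$$
so $d_n\to0$ in $L^4$. Next we test (\ref{err}) with $\phi_n$. Since $(A_n\phi_n)$ is bounded in $L^2$, we obtain $\Gamma_n(s^n)\to\Gamma(s)$.

Hence, for large $n$, the function $\Gamma_n$ satisfies (\ref{six}) at the points $s_1^n<\dots<s_6^n$. By the Mean Value Theorem it satisfies (\ref{pattern}). This contradicts Proposition~\ref{nofinite}.
\end{proof}

\begin{proof}[Proof of {\rm Theorem~\ref{main}}]
By Lemma~\ref{red}, $\M=\{(\Gamma(s),u(s)):s\in\R\}$. Consider the closed set $K=\{\Gamma'\leq0\}$. A bounded component of its complement would give a bridge. So $K$ is empty or an interval, by Proposition~\ref{nobridge}. It is bounded because $\Gamma(s)\to\pm\infty$ as $s\to\pm\infty$.

If $K$ has at most one point, then $\Gamma$ is an increasing bijection of $\R$. Lemma~\ref{morse} gives {\bf(I)}.

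Otherwise $K=[s_1,s_2]$ with $s_1<s_2$. A zero of $\Gamma'$ in $]s_1,s_2[$ would be a local maximum of $\Gamma'$, which Lemma~\ref{third} forbids. Thus $\Gamma'<0$ in $]s_1,s_2[$. If $\Gamma''(s_i)=0$, the same lemma would make $\Gamma'$ positive on both sides of $s_i$. Hence $\Gamma''(s_1)<0<\Gamma''(s_2)$. With $c_+=\Gamma(s_1)$ and $c_-=\Gamma(s_2)$, Lemma~\ref{morse} gives {\bf(II)}.
\end{proof}

\section{Five solutions beyond $\lambda_2/6$}\label{five}

In this section the boundary condition is Neumann and $\phi=1$. We suppose $\Omega$ is symmetric under $x_1\mapsto-x_1$, and ``odd'' refers to this reflection. Let $\chi=\operatorname{sign}x_1$ and
$$\lambda^\sharp=\frac{|\Omega|}{6\,\ip{A^{-1}\chi}{\chi}},$$
where $A^{-1}$ acts on functions of mean zero.

\begin{Lem}[Five solutions for an odd forcing]\label{odd}
If $\lambda^\sharp<\lambda<\lambda_2$, there is $h\in C_c^\infty(\Omega)$ such that {\rm(\ref{eq})} has at least five solutions for $c=0$.
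\end{Lem}
\begin{proof}
Choose odd functions $\chi_j\in C_c^\infty(\Omega)\setminus\{0\}$ with $|\chi_j|\leq1$ and $\chi_j\to\chi$ a.e. For $\tau>0$, the function $\tau\chi_j$ solves (\ref{abs}) with $c=0$ and with the odd forcing
$$h=\tau A\chi_j-\lambda\tau\chi_j+\tau^3\chi_j^3 .$$
It is the solution at $s=0$. By the uniqueness in Lemma~\ref{red}, the associated function $\Gamma_{j,\tau}$ satisfies $\Gamma_{j,\tau}(-s)=-\Gamma_{j,\tau}(s)$.

The first eigenvalue of $A-\lambda+3\tau^2\chi_j^2$ is continuous and strictly increasing in $\tau$. As $j\to\infty$ it tends to $3\tau^2-\lambda$, by the compactness of $H^1\subset L^2$. So, for large $j$, it vanishes at some $\tau_j$, and $\tau_j\to\tau_0:=\sqrt{\lambda/3}$.

Let $\psi_j$ and $e_j$ correspond to $\tau=\tau_j$ and $s=0$. The positive eigenfunctions $\psi_j/\|\psi_j\|$ are bounded in $H^1\cap L^\infty$, and their limit points lie in the kernel of $A$. Since $\int\psi_j=1$, it follows that $\psi_j\to\psi_0:=1/|\Omega|$ in $L^q$ for all finite $q$. By (\ref{der}) and {\bf(iii)}, the sequence $(e_j)$ is bounded in $H^1$. As $\Gamma_{j,\tau_j}''(0)=0$, we get
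$$e_j\to-6\tau_0\psi_0^2A^{-1}\chi\qquad\text{in }L^2.$$
Now (\ref{gam}) yields
$$
\Gamma_{j,\tau_j}'''(0)\to6\psi_0^4\bigl(|\Omega|-18\tau_0^2\ip{A^{-1}\chi}{\chi}\bigr)=6\psi_0^4|\Omega|\Bigl(1-\frac{\lambda}{\lambda^\sharp}\Bigr)<0 .
$$

Fix a large $j$. At the origin $\Gamma_{j,\tau_j}$ vanishes together with its first two derivatives, and its third derivative is negative. So $\Gamma_{j,\tau_j}(s_0)<0$ for some $s_0>0$. For $\tau$ slightly greater than $\tau_j$ we still have $\Gamma_{j,\tau}(s_0)<0$, while $\Gamma_{j,\tau}'(0)>0$ by Lemma~\ref{morse}. Since $\Gamma_{j,\tau}(s)\to+\infty$ as $s\to+\infty$, this function has at least two positive zeros. Their negatives and the origin are also zeros. Each zero gives a different solution.
\end{proof}

\begin{proof}[Proof of {\rm Theorem~\ref{sharp}}]
For $\Omega=\,]-\frac12,\frac12[$ we have $|(A^{-1}\chi)'|=\frac12-|x|$. Hence $\ip{A^{-1}\chi}{\chi}=\frac1{12}$ and $\lambda^\sharp=2$. This proves {\bf(b)}.

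For {\bf(a)}, let $\Omega_\delta$ be the union of the open unit balls centered at the points $(\pm(1-\delta),0,\dots,0)$, with $\delta>0$ small. It is a connected Lipschitz domain. Its two halves $\Omega_\delta\cap\{\pm x_1>0\}$ are convex, have diameter at most two, and meet within distance $\sqrt{2\delta}$ of the origin.

Since $N\geq2$, there are radial cutoff functions $\eta$ that vanish near the origin, equal one for $|x|\geq\frac12$, and have arbitrarily small Dirichlet integral. For fixed $\eta$ and small $\delta$, the function $\eta\chi$ belongs to $H^1(\Omega_\delta)$ and has mean zero. Therefore
$$\lambda_2=\lambda_2(\Omega_\delta)\to0\qquad\text{as }\delta\to0.$$

We use the theorem of Payne and Weinberger \cite{PW}, with the proof in all dimensions in \cite{B}. It states that the first positive Neumann eigenvalue of a bounded convex domain of diameter $d$ is at least $\pi^2/d^2$. Let $\phi_2$ be an eigenfunction for $\lambda_2$ of norm one. Its means over the two halves are opposite, say $\pm a$, and $a\chi$ is its orthogonal projection onto $\R\chi$. Applying the theorem to each half gives
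$$1-\frac{\ip{\phi_2}{\chi}^2}{|\Omega_\delta|}=\|\phi_2-a\chi\|^2\leq\frac{4\lambda_2}{\pi^2}.$$
Also $\ip{A^{-1}\chi}{\chi}\geq\ip{\phi_2}{\chi}^2/\lambda_2$. Consequently, for small $\delta$,
$$\frac{\lambda^\sharp}{\lambda_2}\leq\frac{1}{6\,(1-4\lambda_2/\pi^2)}<r.$$
Lemma~\ref{odd} now applies with $\lambda=r\lambda_2$.
\end{proof}

\begin{Rmk}
The proof produces degenerate solutions with $\Gamma'=\Gamma''=0$ and $\Gamma'''<0$. So the Neumann constant $1/6$ is also optimal in the local statement, {\rm Lemma~\ref{third}}.
\end{Rmk}

\begin{thebibliography}{9}

\bibitem{B} M.~Bebendorf, A note on the Poincar\'e inequality for convex domains, \emph{Z. Anal. Anwendungen} 22 (2003).

\bibitem{BCT} M.~S.~Berger, P.~T.~Church and J.~G.~Timourian, Folds and cusps in Banach spaces, with applications to nonlinear partial differential equations.~I, \emph{Indiana Univ. Math. J.} 34 (1985).

\bibitem{BP} M.~S.~Berger and E.~Podolak, On the solutions of a nonlinear Dirichlet problem, \emph{Indiana Univ. Math. J.} 24 (1975).

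\bibitem{CDT} P.~T.~Church, E.~N.~Dancer and J.~G.~Timourian, The structure of a nonlinear elliptic operator, \emph{Trans. Amer. Math. Soc.} 338 (1993).

\bibitem{PW} L.~E.~Payne and H.~F.~Weinberger, An optimal Poincar\'e inequality for convex domains, \emph{Arch. Rational Mech. Anal.} 5 (1960).

\bibitem{R1} B.~Ruf, Singularity theory and the geometry of a nonlinear elliptic equation, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 17 (1990).

\bibitem{R2} B.~Ruf, Forced secondary bifurcation in an elliptic boundary value problem, \emph{Differential Integral Equations} 5 (1992).

\end{thebibliography}

\end{document}
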